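\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Corollary]{corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\embr}[1]{\mathsf{embr}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lev}{\operatorname{\mathsf{l}}}
\newcommand{\tight}{\operatorname{\mathsf{c}}}
\newcommand{\fl}{\operatorname{\mathsf{fl}}}
\newcommand{\dist}{\operatorname{\mathsf{dist}}}

\title{From Order Types of Small Point Sets\\ to Simplicial Depth in $o(n^{d-1})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

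\begin{document}
\maketitle

\begin{abstract}
The \emph{simplicial depth} of a point $w$ in a set $H$ of $n$ points in $\R^d$ is the number of $(d+1)$-element subsets of $H$ whose convex hull contains $w$. For fixed $d\ge3$ and points in general position, Pilz, Welzl and Wettstein compute it in $O(n^{d-1})$ time, which is the size of an arrangement that their algorithm builds.

We get below this bound for every $d\geq 3$ when the coordinates are rationals of $O(\log n)$ bits. Our Las Vegas algorithm runs on the word RAM in expected time $O(n^{d-1}(\log\log n)^{6d}/\log^{d-2}n)$, and it does not need general position. It also gives the halfspace depth of $w$, and it counts the crossings of a complete geometric graph in $o(n^2)$ time.

The main ingredient is a deterministic procedure that, after preprocessing, identifies the order type of $g=\log^{1-o(1)}n$ such points with $g\log^{O(1)}g$ word operations, however close to degenerate the points are. We complement the algorithm by showing that $\Omega(n^{d-1})$ steps are necessary if the input is accessed only through orientations of simplices with vertex~$w$.
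\end{abstract}

\section{Introduction}

Counting the simplices that are spanned by a point set and contain a given point is a basic problem in computational geometry and in statistics, where the count serves as a measure of data depth~\cite{Liu}. In dimension three and higher, the fastest known algorithm visits every vertex of a hyperplane arrangement. In this paper we show how to account for many of these vertices at once.

\subparagraph*{Embracing sets.}
Let $H=(h_1,\dots,h_n)$ be a sequence of points in $\R^d$ and let $w$ be a further point. We allow all degeneracies, including repeated points. A set $A\subseteq[n]=\{1,\dots,n\}$ is \emph{embracing} if $w$ lies in the convex hull of $\{h_i : i\in A\}$. As in~\cite{PWW}, we write $\embr{k}$ for the number of embracing sets of size $k$, so that $\embr{d+1}$ is the \emph{simplicial depth} of $w$.

The matrix of binomial coefficients is unitriangular. Hence there are unique integers $G_0,\dots,G_n$ with
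\begin{equation}\label{eq:G}
 \embr{k}=\binom nk-\sum_{j=0}^n G_j\binom jk \qquad\text{for } 0\le k\le n .
\end{equation}
We call $(G_0,\dots,G_n)$ the \emph{signed frequency vector}. It takes over the role that the frequency vector of~\cite{PWW} plays for embracing sets in the plane, and its entries will turn out to be $O(n^{d-1})$.

We work on a word RAM with words of $\Theta(\log n)$ bits and the usual arithmetic and bitwise operations. An integer is \emph{short} if it has $O(\log n)$ bits, and a rational is short if its numerator and denominator are. Hidden constants depend on the dimension and on the constant in this definition. We assume throughout that $n$ is sufficiently large.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $d\ge3$ be fixed, and let $w$ and the $n$ points of $H$ be points in $\R^d$ with short rational coordinates, in arbitrary position. Then the signed frequency vector, and with it the simplicial depth of $w$, can be computed without error in expected time
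\[
 O\!\left(\frac{n^{d-1}}{\log^{d-2}n}\,(\log\log n)^{6d}\right).
\]
\end{restatable}

In the plane, $O(n\log n)$ time suffices~\cite{GSW,KM}. Cheng and Ouyang~\cite{CO} obtained $O(n^2)$ for $d=3$ and $O(n^4)$ for $d=4$, and Afshani, Sheehy and Stein~\cite{ASS} obtained $O(n^d\log n)$ in general. The best bound so far is $O(n^{d-1})$, proved by Pilz, Welzl and Wettstein~\cite{PWW} for real coordinates in general position. We know of no earlier $o(n^{d-1})$ bound for any $d\ge3$, even for short coordinates. A lower bound of $\Omega(n^{d-1})$ has been conjectured (see~\cite{BL}); by Theorem~\ref{thm:main}, it fails on the word RAM.

\subparagraph*{Order types.}
The \emph{order type} of a sequence of vectors in $\R^m$ lists the signs of the determinants of all its $m$-element subsequences. Our algorithm cuts an arrangement into pieces that each meet somewhat fewer than $\log n$ hyperplanes. The contribution of a piece depends only on an order type, and there are few enough order types~\cite{GP} to tabulate all contributions. The difficulty is to find out \emph{which} order type a piece has, in much less time than it takes to look at its vertices. Put
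\[
 \lambda=\log\log n, \qquad g=\text{the largest power of two not exceeding } (\log n)/\lambda^5 ,
\]
where logarithms are binary. We prove the following in Section~\ref{sec:ordertype}.

\begin{restatable}{theorem}{thmorder}\label{thm:order}
Let $m\geq 2$ and $c$ be fixed. In $n^{o(1)}$ time one can build a list of sign arrays and a data structure with the following property. Given $g$ vectors in $\Z^m$ with entries of absolute value at most $n^c$, it returns a position in the list that holds their order type, deterministically and in $O(\lambda^4\log n)$ time.
\end{restatable}

The combination of cuttings and tables is well known. Chan~\cite{Chan} used it to save logarithmic factors for several 3SUM-hard problems in the plane, and Cardinal et al.~\cite{CCILO} used it to encode order types compactly. If one only asks whether an integer expression vanishes, the input can be shortened by hashing, as Baran, Demaine and P\u{a}tra\c{s}cu~\cite{BDP} did for 3SUM. For some questions of that kind, polynomial savings have recently been found: by Alman and Vassilevska Williams~\cite{AV} for 3SUM, and by Dutta, Polak and Schmidt~\cite{DPS} for detecting collinear triples with coordinates up to $n^c$, where $c<3/2$. We need the signs of determinants, however, and a residue modulo a small prime does not reveal a sign. Instead, we guess the leading digits of all determinants of a piece, and use a few weighted sums to locate errors in the guess.

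\subparagraph*{Orientation tests.}
An \emph{orientation test} asks for the sign of $\det(h_{i_1}-w,\dots,h_{i_d}-w)$. If none of these determinants vanishes, their signs determine all embracing sets. Nevertheless, Theorem~\ref{thm:main} has to use the coordinates in other ways.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Let $d\ge3$ be fixed. An algorithm that accesses the points only through orientation tests and always returns the correct simplicial depth needs $\Omega(n^{d-1})$ tests in the worst case. This holds even for short rational coordinates such that no test has outcome zero.
\end{restatable}

The proof, in Section~\ref{sec:lower}, adapts the adversary arguments of Erickson and Seidel~\cite{ES} and Erickson~\cite{Eri} for detecting degeneracies.

We do not lower the exponent $d-1$, and we do not improve the bound of~\cite{PWW} for arbitrary real coordinates. Both questions remain open.

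\section{Embracing Sets and Corners}\label{sec:corners}

The goal of this section is to express the signed frequency vector through vertices of simple arrangements, even if $H$ is degenerate. We translate $w$ to the origin. Multiplying a point by a positive number does not change the embracing sets, so we may assume that each $h_i$ is a short integer vector.

\subparagraph*{Orthants.}
By separation, $A$ is non-embracing if and only if the open convex cone
\[
 C_A=\{u\in\R^d : \ip{h_i}{u}>0 \text{ for all } i\in A\}
\]
is non-empty. For $s\in\{-,0,+\}^d$, let $O_s$ be the set of vectors with sign pattern $s$, and let $|s|$ be the number of non-zero entries of $s$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

\begin{lemma}\label{lem:orthants}
For every $A\subseteq[n]$ we have $[C_A\ne\emptyset]=\sum_s(-1)^{d-|s|}\,[C_A\cap O_s\neq\emptyset]$.
\end{lemma}
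\begin{proof}
Let $C$ be convex and open in a linear subspace on which the coordinate $u_j$ does not vanish identically. Then $C$ meets the hyperplane $u_j=0$ if and only if it meets both open sides. Therefore
\[
 [C\ne\emptyset]=[C\cap\{u_j>0\}\ne\emptyset]+[C\cap\{u_j<0\}\ne\emptyset]-[C\cap\{u_j=0\}\ne\emptyset].
\]
Start with $C_A$ and apply this to all terms for $j=1,\dots,d$ in turn.
\end{proof}

The term $s=\zero$ contributes only for $A=\emptyset$. Now fix $s\ne\zero$ and put $m=|s|$. Let $a_i\in\Z^m$ be obtained from $h_i$ by deleting the coordinates where $s$ is zero and negating those where $s$ is negative. Call $A$ \emph{feasible} if some $u\in\R^m_{>0}$ satisfies $\ip{a_i}{u}>0$ for all $i\in A$. This is the same as $C_A\cap O_s\ne\emptyset$.

\subparagraph*{Removing degeneracies.}
Let $\one$ be the all-ones vector and $\unit_1,\dots,\unit_m$ the unit vectors. Put $E=\{u\in\R^m:\ip{\one}{u}=1\}$, and let $\Delta=E\cap\R^m_{\ge0}$ be the standard simplex.

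\begin{lemma}\label{lem:perturb}
In $O(n)$ time one can compute short integer vectors $b_1,\dots,b_n$ such that the following holds, where $b_{n+j}=\unit_j$ for $j\in[m]$.
\begin{enumerate}[(i)]
\item A set $A$ is feasible if and only if the polytope $Q_A=\{u\in\Delta:\ip{b_i}{u}\ge0\text{ for all } i\in A\}$ is non-empty.
\item For $u\in E$ let $I(u)=\{i\in[n+m]:\ip{b_i}{u}=0\}$. Then $\one$ and the vectors $b_i$ with $i\in I(u)$ are linearly independent. In particular, $|I(u)|\le m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\ge1$ be a short integer that bounds the absolute values of all entries of the $a_i$. Then $Z=(m+1)!\,U^{m+1}$ bounds every determinant of order at most $m+1$ with entries in $[-U,U]$. For $i\in[n]$ put
\[
 W=(m+2)Zn^m,\qquad t_i=\sum_{k=0}^m(Wi)^k,\qquad B=(m+2)Zt_n,\qquad b_i=Ba_i-t_i\one .
\]
On $E$, the condition $\ip{b_i}{u}\ge0$ reads $\ip{a_i}{u}\ge t_i/B$, and $0<t_i/B<1/Z$.

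For (i) we may assume $A\neq\emptyset$. By continuity, $A$ is feasible if and only if $\theta=\max_{u\in\Delta}\min_{i\in A}\ip{a_i}{u}$ is positive. This is the optimum of a linear program in $m+1$ variables, so $\theta>0$ implies $\theta\ge1/Z$ by Cramer's rule, and hence $Q_A\neq\emptyset$. Conversely, $Q_A\ne\emptyset$ implies $\theta>0$.

For (ii), put $a_{n+j}=\unit_j$ and $t_{n+j}=0$, so that $\ip{a_i}{u}=t_i/B$ for all $i\in I(u)$. If the claim fails, then $\one$ and the $a_i$ with $i\in I(u)$ are dependent as well. A minimal dependent subfamily gives an integer relation $\sum_{i\in I(u)}\alpha_ia_i=\nu\one$ in which $|\alpha_i|\le Z$ and between $1$ and $m+1$ of the $\alpha_i$ are non-zero. Taking the inner product with $u$ gives $\sum_i\alpha_it_i=\nu B$. The left side is smaller than $B$ in absolute value, so $\nu=0$ and
\[
 \sum_{k=0}^m W^k\sum_{i\le n}\alpha_i\,i^k=0 .
\]
Each inner sum is smaller than $W$ in absolute value. Reducing modulo $W$ repeatedly shows that all of them vanish. Since Vandermonde matrices are regular, $\alpha_i=0$ for all $i\le n$. What remains is a non-trivial relation among unit vectors, a contradiction.
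\end{proof}

\subparagraph*{Corners.}
By (ii), each set $\eta_i=\{u\in E:\ip{b_i}{u}=0\}$ is empty or a hyperplane in $E$, and these hyperplanes form a simple arrangement. A \emph{vertex} is a point $v\in\Delta$ with $|I(v)|=m-1$. It is a \emph{corner} if it is the lexicographically smallest point of the cone
\begin{equation}\label{eq:cone}
 \{u\in E:\ip{b_i}{u}\ge0\text{ for all }i\in I(v)\}.
\end{equation}
Let $\tight(v)$ and $\lev(v)$ be the numbers of indices $i\in[n]$ with $\ip{b_i}{v}=0$ and with $\ip{b_i}{v}>0$, respectively. We charge each feasible set to a corner, in the manner of Clarkson's count of local minima~\cite{Cla} and of the tangent argument in~\cite{PWW}.

\begin{lemma}\label{lem:corners}
$\displaystyle\sum_{A\text{ feasible}}z^{|A|}=\sum_{v\text{ corner}}z^{\tight(v)}(1+z)^{\lev(v)}$.
\end{lemma}
\begin{proof}
Let $A$ be feasible and let $v$ be the lexicographically smallest point of $Q_A$. At least $m-1$ of the inequalities that define $Q_A$ in $E$ are tight at $v$. By Lemma~\ref{lem:perturb}(ii), their indices make up all of $I(v)$. Near $v$, the polytope $Q_A$ thus coincides with the cone~\eqref{eq:cone}. On a convex set, a local lexicographic minimum is a global one, so $v$ is a corner. Moreover, $A$ consists of $I(v)\cap[n]$ and some of the $\lev(v)$ indices with $\ip{b_i}{v}>0$. Conversely, for a corner $v$ and any set $A$ of this form, $v$ is the smallest point of $Q_A$.
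\end{proof}

Let $N_{c,l}$ be the number of corners with $\tight(v)=c$ and $\lev(v)=l$. By Lemmas~\ref{lem:orthants} and~\ref{lem:corners}, our task is to compute these $O(n)$ numbers for each $s\neq\zero$.

\section{Order Types of Small Sets}\label{sec:ordertype}

This section proves Theorem~\ref{thm:order} and is independent of the previous one. We regard the $g$ given vectors as one point $x\in\Z^{mg}$. By the choice of $g$, a string of $O(g\lambda^4)$ bits fits into a word, and a table indexed by such strings has size $n^{o(1)}$.

\subsection{Evaluating Many Polynomials at Once}

The point $x$ has too many bits to index a table, but its reduction modulo a small prime does not. This is the idea behind the multipoint evaluation method of Kedlaya and Umans~\cite{KU}. We need a word-packed version.

\begin{lemma}\label{lem:eval}
Any $g$ polynomials in $mg$ variables, of bounded degree and with short integer coefficients, can be preprocessed in $n^{o(1)}$ time so that all their values at a point $x$ with short integer entries can be computed in $O(\lambda\log n)$ time.
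\end{lemma}
\begin{proof}
Let $V=n^{O(1)}$ bound the absolute values to be computed. Take the primes in increasing order, in groups of $g$, until their total product exceeds $2V$. There are $O((\log n)/g)$ groups, and every prime has $O(\lambda)$ bits. The product $Q$ of a group is $n^{o(1)}$, so the total product is short.

For each group we tabulate, in both directions, the correspondence between a residue modulo $Q$ and the word that holds its $g$ residues modulo the primes of the group. For each prime $q$ we tabulate the map from the word that holds $x\bmod q$ to the word that holds the $g$ values modulo $q$. All tables are indexed by $O(g\lambda)$ bits.

Recall that a $g\times g$ matrix stored with one row per word can be transposed in $O(g\log g)$ time. For $k=1,2,4,\dots,g/2$, one exchanges the two off-diagonal $k\times k$ blocks in every $2k\times2k$ block, using $O(1)$ masks and shifts per row.

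Given $x$, we process each group as follows. We reduce the $mg$ entries of $x$ modulo $Q$ and look up their packed residues. After $m$ transpositions we have $x\bmod q$ in packed form for every prime $q$ of the group. One lookup per prime gives the packed values modulo $q$. A further transposition and one lookup per polynomial give all values modulo $Q$. This takes $O(g\log g)$ time per group, and $O(\lambda\log n)$ time in total. Finally, Chinese remaindering with precomputed coefficients recovers each value with $O(1)$ operations per group.
\end{proof}

\subsection{Few Sums Locate the Errors}

\subparagraph*{Patterns.}
For each of the $\binom gm$ determinants $\delta(x)$, take the two polynomials $2\delta(x)-1$ and $2\delta(x)+1$. They do not vanish at integer points, and their signs there determine the sign of $\delta(x)$. We add copies of the constant $1$ to obtain a list $f_0,\dots,f_{M-1}$ with $M=2^\mu$ and $\mu=O(\lambda)$. Choose $L=O(\log n)$ such that $|f_j(x)|<2^L$ for all $j$ and all admissible inputs $x$.

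For non-zero reals $s,t$, put $\dist(s,t)=|\ln(s/t)|$ if $st>0$, and $\dist(s,t)=\infty$ otherwise. This distance satisfies the triangle inequality. We use the tolerances
\[
 \tau_i=(256M^2)^{\,i-\mu-1}\qquad\text{for } 0\le i\le\mu+1 ,
\]
and we let $\kappa=O(\lambda^2)$ be the least integer with $2^{1-\kappa}\le\tau_0$. A \emph{float} is a number of absolute value less than $2^L$ of the form $\pm a2^k$, with integers $1\le a<2^\kappa$ and $k\ge0$. There are $2^{O(\lambda^2)}$ floats. For $|t|\ge1$, let $\fl(t)$ be the float obtained by rounding $t$ towards zero. If $t$ is an integer and $|t|<2^L$, then $\dist(t,\fl(t))\le\tau_0$.

The \emph{pattern} of a point $\xi\in\R^{mg}$ with all $|f_j(\xi)|\ge1$ is the vector $(\fl(f_j(\xi)))_{j<M}$. Let $Y$ be the set of all patterns.

\begin{lemma}\label{lem:patterns}
We have $|Y|=2^{O(g\lambda^2)}$, and $Y$ can be listed in $n^{o(1)}$ time.
\end{lemma}
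\begin{proof}
We use the following result of Basu, Pollack and Roy~\cite[Chapter~13]{BPR}. For $s$ polynomials of bounded degree in $N$ variables with integer coefficients of $\beta$ bits, all sign vectors attained on $\R^N$ can be listed with $s^{N+1}2^{O(N)}\beta^{O(1)}$ bit operations, and there are at most $s^{N}2^{O(N)}$ of them. A pattern is determined by the signs of the polynomials $f_j-t$, where $t$ ranges over the floats. So we can take $s=2^{O(\lambda^2)}$, $N=mg$ and $\beta=O(\log n)$.
\end{proof}

\subparagraph*{Estimates.}
A pattern $\hat y$ is an \emph{$i$-estimate} of a pattern $y$ if $\dist(y_j,\hat y_j)>\tau_i$ holds for at most $M/2^i$ indices $j$. Any pattern is a $0$-estimate of any other. A $(\mu+1)$-estimate of $y$ has no such index, and therefore has the same signs as $y$. The next lemma halves the number of errors at the price of a larger tolerance. It uses the isolation technique of Valiant and Vazirani~\cite{VV}, and it recovers an isolated index as a quotient of two sums, as is common in sampling from data streams~\cite{CF}.

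\begin{lemma}\label{lem:round}
Let $0\le i\le\mu$ and $\hat y\in Y$. After $n^{o(1)}$ preprocessing time, the following can be done in $O(\lambda^3\log n)$ time: given an input $x$ such that $\hat y$ is an $i$-estimate of its pattern, find an $(i+1)$-estimate of that pattern.
\end{lemma}
\begin{proof}
Put $k=M/2^i$, $\tau=\tau_i$ and $\tau'=\tau_{i+1}=256M^2\tau\le1$. Call an index $j$ \emph{wrong} for a pattern $y$ if $\dist(y_j,\hat y_j)>\tau$, and \emph{badly wrong} if $\dist(y_j,\hat y_j)>\tau'/2$. Let $Y'$ be the set of patterns with at most $k$ wrong indices; it contains the pattern of $x$. A set $S$ of indices \emph{isolates $j$ for $y$} if $j$ is the only index in $S$ that is wrong for $y$, and $j$ is badly wrong.

\medskip\noindent\emph{Recovering an isolated index.}
Let $\omega_j$ be the power of two with $\omega_j\le|\hat y_j|<2\omega_j$, and define
\[
 z_j(x)=\frac{f_j(x)-\hat y_j}{\omega_j},\qquad
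 \Phi_S(x)=\sum_{j\in S}z_j(x),\qquad
 \Psi_S(x)=\sum_{j\in S}j\,z_j(x).
\]
Note that $|z_j(x)|$ lies between $|f_j(x)/\hat y_j-1|$ and twice this number. Let $y$ be the pattern of $x$. If $j$ is not wrong for $y$, then $\dist(f_j(x),\hat y_j)\le2\tau$, and so
\[
 |z_j(x)|\le2(\exp(2\tau)-1)\le8\tau .
\]
If $j$ is badly wrong, then $\dist(f_j(x),\hat y_j)>\tau'/2-\tau\ge\tau'/4$, and so
\[
 |z_j(x)|\ge1-\exp(-\tau'/4)\ge\tau'/8=32M^2\tau .
\]
Suppose that $S$ isolates $j$ for $y$. Then $|\Phi_S(x)|\ge24M^2\tau$ and $|\Psi_S(x)-j\Phi_S(x)|\le8M^2\tau$. Hence $\Psi_S(x)/\Phi_S(x)$ is within $1/3$ of $j$. For an arbitrary $S$, we define $j_S$ as the index within $1/3$ of this quotient, and put $j_S=0$ if the quotient is undefined or there is no such index.

\medskip\noindent\emph{Choosing the sets.}
For $y,y'\in Y'$, let $V$ be the set of indices that are wrong for at least one of them, and let $J=\{j:\dist(y_j,y'_j)>\tau'\}$. Then $|V|\le2k$. By the triangle inequality, every $j\in J$ is badly wrong for $y$ or for $y'$; in particular $J\subseteq V$. Call the pair \emph{distant} if $|J|>k/2$. Say that $S$ \emph{separates} the pair if $S\cap V=\{j\}$ for some $j\in J$.

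Identify the indices with $\F_2^\mu$, and let $S$ be the zero set of a uniformly random affine map $\F_2^\mu\to\F_2^{\mu-i+2}$. The events $j\in S$ are pairwise independent and have probability $1/(4k)$. A given distant pair is therefore separated with probability at least
\[
 |J|\cdot\frac1{4k}\left(1-\frac{2k}{4k}\right)\ge\frac1{16}.
\]
So for any collection of distant pairs, one of the $2^{O(\lambda^2)}$ affine maps separates at least a sixteenth of them. By choosing maps greedily, we find in $n^{o(1)}$ time a family $\mathcal S$ of $O(\log|Y|)=O(g\lambda^2)$ sets such that every distant pair is separated by some member.

\medskip\noindent\emph{Finding the new estimate.}
The \emph{report} of $x$ is the list of the pairs $(j_S,\fl(f_{j_S}(x)))$ for $S\in\mathcal S$. A pattern $y'\in Y'$ \emph{explains} a report if, for every $S\in\mathcal S$,
\begin{enumerate}[(a)]
\item the entry of $y'$ at the reported index $j_S$ equals the reported float, and
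\item if $S$ isolates an index $j$ for $y'$, then $j_S=j$.
\end{enumerate}
By the first step, the pattern $y$ of $x$ explains the report of $x$. We claim that every pattern $y'$ that also explains it is an $(i+1)$-estimate of $y$. Otherwise $y$ and $y'$ are distant, and some $S\in\mathcal S$ has $S\cap V=\{j\}$ with $j\in J$. Then $S$ isolates $j$ for $y$ or for $y'$. In both cases (b) gives $j_S=j$, and then (a) gives $y_j=y_j'$. This contradicts $j\in J$.

A report has $O(g\lambda^2)\cdot O(\lambda^2)=O(g\lambda^4)$ bits. In the preprocessing we can thus store, for every possible report, the position in $Y$ of a pattern that explains it, if there is one.

It remains to compute the report of $x$. The polynomials $2^L\Phi_S$ and $2^L\Psi_S$ have degree at most $m$ and short integer coefficients, and they are known during the preprocessing. We evaluate all of them by $O(\lambda^2)$ applications of Lemma~\ref{lem:eval}, in $O(\lambda^3\log n)$ time. For each $S$ we then obtain $j_S$ and $f_{j_S}(x)$ in constant time, and we round the latter in $O(\lambda)$ time by a binary search for its leading bit.
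\end{proof}

\thmorder*
\begin{proof}
The list holds, for every pattern in $Y$, the signs of the determinants that it indicates. We carry out the preprocessing of Lemma~\ref{lem:round} for all $(\mu+1)|Y|=n^{o(1)}$ pairs $(i,\hat y)$. Given $x$, we start from an arbitrary pattern and apply the lemma for $i=0,\dots,\mu$. After these $O(\lambda)$ rounds we have a pattern whose signs are those of $f_0(x),\dots,f_{M-1}(x)$.
\end{proof}

\section{Simplicial Depth}\label{sec:depth}

We return to the hyperplanes $\eta_i$ of Section~\ref{sec:corners}, and assume for now that $m\ge3$.

\subsection{Cutting the Arrangement}

We use random sampling in the style of Clarkson and Shor~\cite{CS} and of Chazelle and Friedman~\cite{ChF}. The argument is standard. We include it because the simplices must have short coordinates and must come with some additional data.

For $R\subseteq[n]$, the hyperplanes $\eta_i$ with $i\in R$ subdivide $\Delta$ into polytopes. Write $\min F$ for the lexicographically smallest point of a face $F$ of this subdivision. The \emph{bottom-vertex triangulation} $T(R)$ has one closed $(m-1)$-simplex for every chain of faces $F_0\subset\dots\subset F_{m-1}$ with $\dim F_j=j$ and $\min F_j\notin F_{j-1}$; its vertices are the points $v_j=\min F_j$ (see~\cite[Section~6.5]{Mat}). Since the arrangement is simple, each vertex starts $O(1)$ chains, so $|T(R)|=O(|R|^{m-1}+1)$.

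For such a simplex $\sigma$, let $K(\sigma)$ be the set of all $i\in[n]$ for which $\eta_i$ meets the interior of $\sigma$, and let $D(\sigma)$ be the set of all $i\in[n]$ for which $\eta_i$ contains a vertex of $\sigma$. Then $|D(\sigma)|\le m^2$. For every other $i\in[n]$, the function $\ip{b_i}{\cdot}$ has a constant non-zero sign on $\sigma$. Let $\lev(\sigma)$ be the number of these indices for which the sign is positive. For every vertex $v\in\sigma$ of the full arrangement,
\begin{equation}\label{eq:level}
 \lev(v)=\lev(\sigma)+|\{i\in D(\sigma)\cup K(\sigma):\ip{b_i}{v}>0\}| .
\end{equation}

\begin{lemma}\label{lem:cutting}
Let $p=4m(\log g)/g$, and let $R$ contain each $i\in[n]$ independently with probability $p$. Then
\begin{equation}\label{eq:decay}
 \E\sum_{\sigma\in T(R)}\exp\bigl(p|K(\sigma)|/2\bigr)=O\bigl((pn)^{m-1}\bigr).
\end{equation}
Moreover, $T(R)$ and all $D(\sigma)$, $K(\sigma)$ and $\lev(\sigma)$ can be computed in expected time $O((pn)^{m-1}\log n)$.
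\end{lemma}
\begin{proof}
Let $\sigma$ be a simplex that occurs for some sample. We claim that $\sigma\in T(R)$ if and only if $D(\sigma)\subseteq R$ and $K(\sigma)\cap R=\emptyset$. The second condition is clearly necessary, and the first is necessary by Lemma~\ref{lem:perturb}(ii). All samples that satisfy both conditions induce the same subdivision near $\sigma$. This local picture decides whether $\sigma$ occurs, because $F_j$ must be the smallest face containing $v_0,\dots,v_j$, and $v_j=\min F_j$ is a local condition. This proves the claim.

Consequently, $\sigma$ occurs with probability $p^{|D(\sigma)|}(1-p)^{|K(\sigma)|}$. As $1-p\le\exp(-p/2)(1-p/2)$, this is at most $2^{m^2}\exp(-p|K(\sigma)|/2)$ times the probability that $\sigma$ occurs for a sample $R'$ of rate $p/2$. Summing over $\sigma$ bounds the left side of~\eqref{eq:decay} by $2^{m^2}\E|T(R')|=O((pn)^{m-1})$. In particular, the expected total size of the sets $K(\sigma)$ is $O((pn)^{m-1}/p)$.

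We construct the arrangement of the sampled hyperplanes and the facets of $\Delta$ in $O(|R|^{m-1}+1)$ time~\cite{EOS}. Its vertices solve linear systems of constant size, so they have short coordinates. From it we read off $T(R)$ and the sets $D(\sigma)$, and by sorting we find the pairs of simplices that share a facet.

Let $i\notin R$ and suppose that $\eta_i$ meets $\Delta$. It contains no vertex of $T(R)$, so it crosses one of the $O(|R|+1)$ edges of $T(R)$ that lie on edges of $\Delta$. Scanning these edges yields a simplex $\sigma$ with $i\in K(\sigma)$. All such simplices are connected through common facets, since the faces of codimension two or more meet $\eta_i$ in codimension two or more. A graph search thus finds them in constant time each. The total expected time for all $i$ is $O(pn^2+(pn)^{m-1}/p)$. This is within the claimed bound, as $m\ge3$ and $1/p\le\log n$.

Finally, we compute $\lev(\sigma)$ directly for one simplex and propagate it along the adjacencies. Equation~\eqref{eq:level}, applied to a common vertex of neighbors $\sigma$ and $\sigma'$, gives $\lev(\sigma')$ from $\lev(\sigma)$ in $O(|K(\sigma)|+|K(\sigma')|+1)$ time.
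\end{proof}

\subsection{Order Types Count the Corners}

A corner can lie in several simplices, so we need a rule to break ties. Write $\sigma=\{u\in E:\ip{\beta_j}{u}\ge0 \text{ for } j\in[m]\}$ with short integer vectors $\beta_j$. We say that $\sigma$ \emph{owns} $v\in E$ if, for every $j$, either $\ip{\beta_j}{v}>0$, or $\ip{\beta_j}{v}=0$ and the first non-zero entry of $\beta_j$ is positive. Equivalently, $v$ enters the interior of $\sigma$ when it is moved slightly towards the point of $\Delta$ proportional to $(1,\varepsilon,\dots,\varepsilon^{m-1})$, for small $\varepsilon>0$. That point is interior to $\Delta$ and lies on no hyperplane spanned by a facet of a simplex. Hence each point of $\Delta$ has exactly one owner.

\begin{lemma}\label{lem:count}
For fixed $m\ge3$, all numbers $N_{c,l}$ can be computed in expected time $O(n^{m-1}\lambda^{6m}/\log^{m-2}n)$.
\end{lemma}
\begin{proof}
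Apply Lemma~\ref{lem:cutting}. The \emph{local counts} of $\sigma$ are the numbers of corners $v$ owned by $\sigma$ with given values of $\tight(v)$ and $\lev(v)-\lev(\sigma)$. Shifting them by $\lev(\sigma)$ and adding over all $\sigma$ gives the numbers $N_{c,l}$. Let $X_\sigma$ be the sequence
\[
 \one,\quad \beta_1,\dots,\beta_m,\quad \unit_1,\dots,\unit_m,\quad (b_i)_{i\in D(\sigma)\cup K(\sigma)} .
\]

We claim that the order type of $X_\sigma$ determines the local counts. By Lemma~\ref{lem:perturb}(ii), a vertex $v\in\sigma$ corresponds to a unique choice of $m-1$ vectors from the last two groups, and the matrix whose rows are these vectors followed by $\one$ is regular. Conversely, consider any choice for which this matrix is regular. The last column of its inverse is the point $v\in E$ on the chosen hyperplanes, and the other columns are the edge directions of the cone~\eqref{eq:cone}. By Cramer's rule, the inner product of such a column with a member of $X_\sigma$ is a quotient of two determinants of members of $X_\sigma$. The order type therefore gives the signs of all $\ip{\beta_j}{v}$ and $\ip{b_i}{v}$. Since $X_\sigma$ contains the unit vectors, it also gives the signs of all entries of the $\beta_j$ and of the edge directions. This decides whether $\sigma$ owns $v$. It also decides whether $v$ is then a corner, which means that all edge directions are lexicographically positive. The choice itself gives $\tight(v)$, and~\eqref{eq:level} gives $\lev(v)-\lev(\sigma)$. The claim follows.

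Suppose that $|K(\sigma)|\le g/2$. Then $X_\sigma$ has length at most $g$. We pad it with zero vectors to length $g$, which does not affect the computation just described. We run that computation in advance for every sign array in the list of Theorem~\ref{thm:order}, in $n^{o(1)}$ time. The simplex $\sigma$ now costs one query of $O(\lambda^4\log n)$ time and $O(g)$ additions.

If $|K(\sigma)|>g/2$, we compute the local counts directly, in $O(|K(\sigma)|^m)$ time. The function $k^m\exp(-pk/2)$ decreases for $k\ge2m/p=g/(2\log g)$, and it is at most $1$ for $k=g/2$. Hence $|K(\sigma)|^m\le\exp(p|K(\sigma)|/2)$. By~\eqref{eq:decay}, all such simplices together take expected time $O((pn)^{m-1})$.

The total expected time is $O((pn)^{m-1}\lambda^4\log n)$, and $p=O(\lambda^6/\log n)$.
\end{proof}

\thmmain*
\begin{proof}
Equation~\eqref{eq:G} says that
\[
 \sum_{A\text{ non-embracing}}z^{|A|}=\sum_{j=0}^nG_j(1+z)^j .
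\]
By Lemmas~\ref{lem:orthants} and~\ref{lem:corners}, the left side equals
\[
 (-1)^d+\sum_{s\ne\zero}(-1)^{d-|s|}\sum_{c,l}N^{s}_{c,l}\,z^c(1+z)^l ,
\]
where $N^s_{c,l}$ are the corner counts for the sign pattern $s$. For $|s|\ge3$ we obtain them from Lemma~\ref{lem:count}. For $|s|\le2$, the simplex $\Delta$ is a point or a segment, and sorting gives them in $O(n\log n)$ time. Since $c<d$, expanding $z^c=((1+z)-1)^c$ yields all $G_j$ in $O(n)$ further steps, and shows that $G_j=O(n^{d-1})$. Evaluating~\eqref{eq:G} for $k=d+1$ takes $O(n)$ operations on short integers. The random samples influence only the running time.
\end{proof}

The theorem also covers real points in the unit ball around $w$ for which all determinants $\det(h_{i_1}-w,\dots,h_{i_d}-w)$ with distinct indices have absolute value at least $n^{-c}$, for a fixed $c$. Rounding such an input to $O(\log n)$ bits preserves all orientations, and hence all embracing sets.

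\subsection{Further Applications}

The \emph{halfspace depth} of $w$ is the least number of points of $H$ in a closed halfspace that contains $w$. The last two parts of the following corollary use the fact that Theorem~\ref{thm:main} accepts degenerate inputs.

\begin{corollary}\label{cor:apps}
For $n$ points with short rational coordinates, the time bound of Theorem~\ref{thm:main} suffices
\begin{enumerate}[(i)]
\item to compute the halfspace depth of a point in $\R^d$,
\item to decide whether $d$ of $n$ points in $\R^{d-1}$ lie on a common hyperplane, and
\item with $d=3$, to count the crossings of the complete geometric graph on a planar set in general position.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The halfspace depth is $n$ minus the size of a largest non-embracing set. That size is the degree of $\sum_jG_j(1+z)^j$.

(ii) Replace each point $q$ by the two vectors $\pm(q,1)\in\R^d$, and let $w=\zero$. Exactly $\binom{2n}d-2^d\binom nd$ sets of size $d$ contain both vectors of some point, and these are embracing. There is a further embracing set of size $d$ if and only if $d$ of the points are affinely dependent.

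(iii) The number of crossings is the number $\Box$ of quadruples in convex position. Replace each point $q$ by two copies of $(q,1)$ and one copy of $-(q,1)$, and let $w=\zero$. Let $\alpha_n$ be the coefficient of $z^4$ in $(1+3z+z^2)^n$. Then $\binom{3n}4-\alpha_n$ sets of size four contain two opposite vectors, and these are embracing. Any other embracing set of size four comes from four distinct points, and its signs split them according to their Radon partition. A convex quadruple gives $4+4$ such sets, and a non-convex one gives $8+2$. Thus $\embr4=\binom{3n}4-\alpha_n+10\binom n4-2\,\Box$.
\end{proof}

By (ii), computing the signed frequency vector in $O(n^{d-1-\varepsilon})$ time would give the same polynomial saving for affine degeneracy testing in $\R^{d-1}$.

\section{Orientation Tests Do Not Suffice}\label{sec:lower}

We use Erickson's curve $\gamma(t)=(1,t,\dots,t^{d-2},t^d)$, see~\cite{Eri}. For $t_1<\dots<t_d$, the standard formulas for generalized Vandermonde determinants and for divided differences give
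\begin{align}
 \det(\gamma(t_1),\dots,\gamma(t_d))&=(t_1+\dots+t_d)\prod_{i<j}(t_j-t_i),\label{eq:vdm}\\
 \sum_{i=1}^d\frac{\gamma(t_i)}{\prod_{j\ne i}(t_i-t_j)}&=(0,\dots,0,\;t_1+\dots+t_d).\label{eq:divdiff}
\end{align}

\thmlower*
\begin{proof}
Let $w=\zero$, $N=\lfloor n/(4d)\rfloor$ and $c_i=(2i-d-1)dN+\frac1{2d}$ for $i\in[d]$, so that $c_1+\dots+c_d=\frac12$. Put
\[
 T_i=\{c_i+k:0\le k<N\}\quad\text{for } i<d,\qquad T_d=\{c_d-k:0\le k<dN\},
\]
with $k$ an integer. These sets follow each other from left to right and have fewer than $n/2$ elements in total. Let $H$ consist of the points $(-1)^i\gamma(t)$ for $t\in T_i$, and of as many \emph{extra} points $\gamma(c_d+1),\gamma(c_d+2),\dots$ as are needed to reach size $n$. Any $d$ parameters sum to a number in $\Z+\frac12$. By~\eqref{eq:vdm}, no test has outcome zero.

There are $N^{d-1}$ tuples $\rho\in T_1\times\dots\times T_d$ with sum $\frac12$. Fix one, and decrease its $d$ parameters simultaneously and continuously by $\frac1{2d-1}$. The order of all parameters is preserved, and the final coordinates are short. The sum of $\rho$ changes its sign once. Any other sum of $d$ parameters changes by at most $\frac{d-1}{2d-1}<\frac12$. Hence $\rho$ is the only $d$-tuple whose orientation changes, and only sets of size $d+1$ that contain $\rho$ can start or cease to be embracing.

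Consider the moment at which the parameters $t_1,\dots,t_d$ of $\rho$ sum to zero. The coefficients in~\eqref{eq:divdiff} alternate in sign, so at this moment the relative interior of the $(d-1)$-simplex spanned by $\rho$ sweeps over the origin. The simplices that $\rho$ forms with the points on one side of its hyperplane cease to be embracing, and those with the points on the other side become embracing. The coefficient of $t^{d-1}$ in $\prod_i(t-t_i)$ vanishes, so this product is a linear function of $\gamma(t)$, and that function defines the hyperplane. It is positive at all extra points. These are more than half of $H$, so the two sides are unbalanced and the simplicial depth changes.

An algorithm that does not test $\rho$ on input $H$ cannot distinguish $H$ from the modified input. It must therefore test all $N^{d-1}$ tuples.
\end{proof}

\end{document}
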